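\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\hr}{\hat\rho}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\Large\bf Cluster automorphism groups and lattices of higher rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a superrigidity theorem for the cluster automorphism group $Aut(\A)$ of an arbitrary skew-symmetric cluster algebra $\A$. Let $\Lambda$ be an irreducible lattice in a semisimple Lie group which has a simple factor of real rank at least two, for instance $SL_m(\Z)$ with $m\geqslant 3$. Then every homomorphism $\Lambda\to Aut(\A)$ has finite image. Nothing is assumed about the rank or the mutation type of $\A$. For mapping class groups this is a theorem of Farb, Kaimanovich and Masur. The main new tool is a unique decomposition theorem for real $g$-vectors: over any finite-dimensional algebra or Jacobian algebra, a maximal set of pairwise compatible vectors is a simplicial cone.
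\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of a cluster algebra $\A$ \cite{FZ02} form its cluster automorphism group $Aut(\A)$, defined by Assem, Schiffler and Shramchenko \cite{ASS12}. Up to index two it is the cluster modular group of Fock and Goncharov \cite{FG09}. In finite type, Chang and Zhu \cite{CZ16a} showed that outside type $D_{2n}$ it is the dihedral group generated by two piecewise-linear involutions of the almost positive roots. For a surface it is closely related to the mapping class group \cite{ASS12}. For a general quiver no description is available, and the group can be large: every symmetric Kac--Moody Weyl group occurs as a subgroup \cite{IIO21}. It is therefore natural to ask which theorems on mapping class groups hold for all cluster algebras. Ishibashi has studied this question for the Nielsen--Thurston classification \cite{I19} and for Nielsen realization \cite{I26}.\\

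One of the deepest restrictions on mapping class groups is that a homomorphism to such a group from an irreducible lattice of higher rank has finite image. This is due to Kaimanovich--Masur \cite{KM96} and Farb--Masur \cite{FM98}, with other proofs in \cite{BF02,H20}. The proofs use Teichm\"uller geometry or curve complexes, which are not available for a general quiver. One can also view $Aut(\A)$ as a group of birational maps in $n$ variables, where $n$ is the rank of $\A$. The work of Cantat and Xie \cite{CX18} then excludes $SL_m(\Z)$ for $m>n+1$. That approach cannot exclude all $m$, since $SL_n(\Z)$ acts by monomial maps.\\

Our main result, Theorem \ref{thm:main}, has no restriction on $n$: \emph{if $\A$ is skew-symmetric and $\Lambda$ is an irreducible lattice in a semisimple Lie group with a simple factor of real rank at least two, then every homomorphism $\Lambda\to Aut(\A)$ has finite image.} In particular, no such cluster automorphism group contains a finite index subgroup of $SL_3(\Z)$ or $Sp_4(\Z)$, or a cocompact lattice of $SL_3(\R)$. Geometric coefficients are allowed (Corollary \ref{cor:coeff}).\\

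The group acts by piecewise-linear maps on the space $\R^n$ of real $g$-vectors. What distinguishes this action from a linear one is Theorem \ref{thm:simplicial}: every real $g$-vector is uniquely a sum of compatible indecomposable ones, and a compatible family involves at most $n$ indecomposable rays in total. This plays the role of the ergodic decomposition of measured laminations. For integral vectors there is the canonical decomposition of Derksen and Fei \cite{DF15}, whose cones are studied in \cite{AI24,HY25}. We need irrational vectors, for which we know no earlier statement. We treat them by regarding Fei's tropical $F$-polynomials \cite{F23} as real-valued characters in the sense of Crawley-Boevey \cite{CB92}.\\

Suppose now that a lattice has infinite image. We follow geodesics of fastest growth and take limits of $g$-vectors. The use of Lyapunov exponents goes back to Margulis \cite{M91}; see also \cite{BFH22,H20}. Cao's $F$-invariant \cite{C23} shows that the limits along a root subgroup are compatible. The pigeonhole principle then produces an indecomposable ray shared by a set of geodesics of positive measure. A vector on this ray has a finite orbit and is also contracted to zero, which is absurd.\\

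Section \ref{sec:pre} collects the facts we use on cluster algebras, quivers with potential and lattices. Section \ref{sec:comp} proves the decomposition theorem and its invariance under cluster automorphisms. Section \ref{sec:lattices} proves the main theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Cluster algebras and their automorphisms}

Let $Q$ be a finite connected quiver on $\{1,\dots,n\}$ without loops or $2$-cycles, and put $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. Let $\A$ be the coefficient free cluster algebra with initial seed $((x_1,\dots,x_n),B)$, where $B=(b_{ij})$. We write $[r]_+=\max(r,0)$, and $|v|$ for the $\ell^1$-norm on $V=\R^n$.

\begin{defn}\cite{ASS12} (Cluster automorphisms).
A ring automorphism $\gamma$ of $\A$ is a \emph{cluster automorphism} if $(\gamma x_1,\dots,\gamma x_n)$ is an ordered cluster with exchange matrix $B$ or $-B$. It is \emph{direct} if the matrix is $B$.
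\end{defn}

The direct automorphisms form a subgroup $\Gamma$ of index at most two in $Aut(\A)$.

A cluster monomial $u$ has a $g$-vector $\g(u)\in\Z^n$ and an $F$-polynomial \cite{FZ07}. Periodicities of seeds do not depend on the coefficients, and they are also periodicities of $Y$-seeds \cite{N21}. In particular these data depend only on $u$ and the initial seed. By \cite{DWZ10}, $\g(u)$ determines $u$, and the $g$-vectors of one cluster lie in a common closed orthant. Moreover, mutation of the initial seed at $k$ changes $g$-vectors by the map $v\mapsto v'$, where
\begin{equation}\label{eq:mut}
v'_k=-v_k,\qquad v'_j=v_j+[b_{jk}]_+[v_k]_+-[-b_{jk}]_+[-v_k]_+\quad(j\neq k).
\end{equation}
This is the max-plus tropicalization of $Y$-seed mutation. Composing such maps and relabelings gives an action of $\Gamma$ on $V$ by positively homogeneous piecewise-linear homeomorphisms, with $\g(\gamma u)=\gamma\g(u)$ \cite{FG09,N21}.

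\subsection{Quivers with potential}

Let $W$ be a complex potential on $Q$ and $J_W$ its completed Jacobian algebra \cite{DWZ08}. All modules are finite-dimensional, so they are killed by a power of the arrow ideal $\mathfrak m$. For $v\in V$ and a module $N$ we put
\[
v(N)=\sum_k v_k\dim N_k,\qquad \chi_v(N)=\max_{L\subseteq N}v(L),
\]
where $L$ runs over the submodules. The function $v\mapsto\chi_v(N)$ is the tropical $F$-polynomial of $N$ \cite{F23}. A submodule attaining the maximum is a \emph{$v$-maximizer}. Since $v(L+L')+v(L\cap L')=v(L)+v(L')$, sums and intersections of $v$-maximizers are $v$-maximizers.

The $F$-polynomial $F_N(y)$ is the generating function of the Euler characteristics of the submodule Grassmannians of $N$. If the coordinates of $v$ are rationally independent, then all $v$-maximizers have the same dimension vector, so there is only one. Hence $\chi_v(N)$ is the degree of $F_N$ when $y_j$ has degree $v_j$.

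\begin{lem}\cite{DWZ08,DWZ10}\label{lem:DWZ}
There is a countable family of nonzero polynomials in the coefficients of $W$ such that $W$ is nondegenerate if none of them vanishes. For nondegenerate $W$ the following hold.
\begin{enumerate}
\item Each cluster monomial $u$ has a module $M_u$ with the same $F$-polynomial, and $\dim\Hom(N,M_u)\geqslant-\g(u)(N)$ for every module $N$.
\item If $u$ is the product of the variables of a cluster, then $|\g(u)|\leqslant C_1(1+\dim M_u)$, where $C_1\geqslant1$ depends only on $Q$.
\item Let $(Q',W')=\mu_k(Q,W)$. For each $J_{W'}$-module $N'$ there are a $J_W$-module $N$ and integers $r,r'$ such that, for all $v\in V$,
\[
\chi_{v'}(N')=\chi_v(N)+r[v_k]_++r'[-v_k]_+ .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is \cite[Corollary 7.4]{DWZ08}. The modules $M_u$ are given by \cite[Theorem 5.1]{DWZ10}. The inequality in (1) says that the injective $E$-invariant is nonnegative; see \cite[Section 10]{DWZ10} and \cite[Proposition 3.5]{CLS15}.

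In the same construction, $\g(u)_k=z_k-\dim(M_u)_k+e_k$, where $0\leqslant z_k\leqslant\sum_{k\to j}\dim(M_u)_j$ and $e_k$ is the exponent of $x_k$ in $u$. This gives (2).

For (3), let $N$ be the module obtained by mutating $N'$. By \cite[Lemma 5.2]{DWZ10} there are integers $h,h'$ with $(1+y_k)^hF_N(y)=(1+y'_k)^{h'}F_{N'}(y')$, where $y'$ is the mutated $Y$-seed. Taking degrees proves (3) when the coordinates of $v$ are rationally independent. The general case follows by continuity.
\end{proof}

\begin{defn}\cite{C23} ($F$-invariant).
For cluster monomials $u,u'$ put
\[
I(u,u')=\chi_{\g(u')}(M_u)+\chi_{\g(u)}(M_{u'}).
\]
\end{defn}

Both terms are nonnegative. Cao \cite{C23} proved that the sum is independent of the initial seed. Therefore $I(\gamma u,\gamma u')=I(u,u')$ for $\gamma\in\Gamma$. We write $x=x_1\cdots x_n$ and $\one=\g(x)=(1,\dots,1)$.

\begin{lem}\label{lem:size}
There is a function $\|\cdot\|:\Gamma\to[1,\infty)$ such that:
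\begin{enumerate}
\item $\|\gamma^{-1}\|=\|\gamma\|$ and $\|\gamma\delta\|\leqslant\|\gamma\|\,\|\delta\|$;
\item $I(\gamma x,\delta x)\leqslant\|\gamma^{-1}\delta\|\leqslant 2\big(\|\gamma\|\,|\delta\one|+\|\delta\|\,|\gamma\one|\big)$;
\item at most $(2R+1)^{n^2}$ elements satisfy $\|\gamma\|\leqslant R$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $d(\gamma)=1+I(x,\gamma x)=1+\dim M_{\gamma x}$. Invariance of $I$ gives $d(\gamma^{-1})=d(\gamma)$ and
\[
d(\gamma^{-1}\delta)=1+I(\gamma x,\delta x)\leqslant2\big(d(\gamma)|\delta\one|+d(\delta)|\gamma\one|\big).
\]
Since $|\gamma\one|\leqslant C_1d(\gamma)$, the function $\|\gamma\|=4C_1d(\gamma)$ satisfies (1) and (2). Finally, $\sum_i|\g(\gamma x_i)|=|\gamma\one|\leqslant\|\gamma\|$, and the vectors $\g(\gamma x_i)$ determine $\gamma$. This gives (3).
\end{proof}

\subsection{Lattices}\label{sub:lattices}

Let $G$ be a connected semisimple real Lie group with finite center and no compact factors. We assume that it has a simple factor $G_1$ of real rank at least two. Let $\Lambda\subset G$ be an irreducible lattice; in particular its image in $G/G_1$ is dense. Fix a maximal compact subgroup $K_1\subset G_1$, a Cartan subspace $\fa$ of $\fg_1=\operatorname{Lie}G_1$, and a Euclidean norm on $\fa$. We use four standard facts.
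\begin{itemize}
\item[(L1)] $\Lambda$ is finitely generated, and its finite index subgroups have finite abelianization \cite{M91}.
\item[(L2)] There is a Borel map $p:G\to\Lambda$ with $p(\lambda g)=\lambda p(g)$ such that, for each $h\in G$, the word length of $p(g)^{-1}p(gh)$ is integrable on $\Lambda\backslash G$. See \cite{LMR00} and \cite[Section 2]{S00}.
\item[(L3)] Let $0\neq b\in\fa$. In a unitary representation of $G_1$, a vector fixed by $e^b$ is fixed by $G_1$. In particular $e^b$ acts ergodically on $\Lambda\backslash G$ \cite{HM79}.
\item[(L4)] There are $C,\kappa>0$ such that $|\langle e^b\xi,\xi'\rangle|\leqslant Ce^{-\kappa|b|}\|\xi\|\|\xi'\|$ for all $b\in\fa$, whenever $\xi,\xi'$ are $K_1$-fixed vectors in a unitary representation of $G_1$ without nonzero invariant vectors \cite{Co79,O02}.
\end{itemize}

For a countable $\Lambda$-set $X$, let $\mathcal H(X)=L^2(\Lambda\backslash(G\times X))$. The group $G$ acts unitarily on it by right translation.

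\begin{lem}\label{lem:finite orbit}
If $\mathcal H(X)$ has a nonzero $G_1$-fixed vector, then $\Lambda$ has a finite orbit in $X$.
\end{lem}
\begin{proof}
Such a vector is an equivariant measurable map $\Phi:G/G_1\to\ell^2(X)$. Where $\Phi(g)\neq0$, label $g$ by the finite set on which $|\Phi(g)|$ is maximal. Some label occurs on a set $Y$ of positive measure. If $h\in G/G_1$ is close to $1$, then $hY\cap Y$ has positive measure. So the elements of $\Lambda$ with image close to $1$ preserve the label, and preserve $Y$ up to a null set. They generate a dense subgroup of the connected group $G/G_1$. Hence $Y$ is conull and its label is $\Lambda$-invariant.
\end{proof}

\section{Components of real $g$-vectors}\label{sec:comp}

In the first two subsections, $J$ is either $J_W$ or a finite-dimensional algebra with simple modules $S_1,\dots,S_n$. In the second case, $v(N)$ is defined using composition multiplicities.

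\subsection{Compatible vectors}

\begin{defn} (Compatibility).
Two vectors $v,w\in V$ are \emph{compatible}, written $v\sim w$, if $\chi_{v+w}=\chi_v+\chi_w$. Equivalently, every module has a submodule which is both a $v$-maximizer and a $w$-maximizer. In this case $v$ and $w$ are \emph{summands} of $v+w$.
\end{defn}

We use the torsion classes of \cite{BKT14,A21}. Let $\T_v$ consist of the modules with $v>0$ on all nonzero quotients, and $\oT_v$ of those with $v\geqslant0$ on all quotients. Both are closed under quotients and extensions.

\begin{lem}\label{lem:compatible}
\begin{enumerate}
\item $v\sim w$ if and only if $\T_v\subseteq\oT_w$ and $\T_w\subseteq\oT_v$.
\item A maximal set $\mathcal C$ of pairwise compatible vectors is a closed convex cone lying in a closed orthant. If $v\in\mathcal C$, $v=\sum_i w_i$ and $\chi_v=\sum_i\chi_{w_i}$, then all $w_i$ belong to $\mathcal C$.
\end{enumerate}
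\end{lem}
\begin{proof}
If $N\in\T_v$, then $N$ is its own unique $v$-maximizer. If also $v\sim w$, then $N$ is a $w$-maximizer, that is, $N\in\oT_w$.

Conversely, suppose that $\T_v\subseteq\oT_w$ for all $v,w$ in a set $X$. The smallest $v$-maximizer $t_vN$ of a module $N$ belongs to $\T_v$. So for each $w\in X$, the submodule $L_N=\sum_{v\in X}t_vN$ belongs to $\oT_w$ and contains $t_wN$. Hence $w(L_N)\geqslant w(t_wN)$, and $L_N$ is a $w$-maximizer. This proves (1).

Take $X=\mathcal C$. The vectors for which every $L_N$ is a maximizer form a closed convex cone of pairwise compatible vectors. This cone contains $\mathcal C$, so it equals $\mathcal C$. It lies in an orthant because $\chi_v(S_k)=[v_k]_+$. Finally, if $v=\sum w_i$ and $\chi_v=\sum\chi_{w_i}$, then every $v$-maximizer is a $w_i$-maximizer for all $i$.
\end{proof}

\subsection{Simplicial cones}

\begin{defn}\cite{CB92} (Characters).
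Let $J$ be finite-dimensional. A \emph{character} is a real function $\chi$ on isomorphism classes of modules which is additive on direct sums and satisfies
\[
\chi(N_2)\leqslant\chi(N_1)+\chi(N_3)\quad\text{for every exact sequence}\quad 0\to N_1\to N_2\to N_3 .
\]
\end{defn}

Characters are nonnegative and do not increase on passing to a submodule. Each $\chi_v$ is a character: intersect a submodule of $N_2$ with $N_1$, and take its image in $N_3$. Crawley-Boevey considers integer-valued characters and decomposes them into irreducible ones. For real values we use the following standard argument.

\begin{lem}\label{lem:Riesz}
If $\chi_1+\chi_2=\chi_3+\chi_4$ are sums of characters, then there are characters $\chi_{ij}$, for $i\in\{1,2\}$ and $j\in\{3,4\}$, with $\chi_i=\sum_j\chi_{ij}$ and $\chi_j=\sum_i\chi_{ij}$.
\end{lem}
\begin{proof}
Consider the abelian category of finitely presented contravariant functors on the category of $J$-modules. Each object $F$ has a projective resolution
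\[
0\to\Hom(-,N_1)\to\Hom(-,N_2)\to\Hom(-,N_3)\to F\to0 .
\]
The sequences $0\to N_1\to N_2\to N_3$ which occur here are exactly the exact ones. The formula $\chi(F)=\chi(N_1)-\chi(N_2)+\chi(N_3)$ therefore identifies characters with the nonnegative functions of $F$ which are additive on short exact sequences. Put
\[
\chi_{13}(F)=\inf\sum_s\min\big(\chi_1(F_s/F_{s-1}),\chi_3(F_s/F_{s-1})\big),
\]
where the infimum is over all finite filtrations of $F$.

Let $F'\subseteq F$. Concatenating filtrations gives $\chi_{13}(F)\leqslant\chi_{13}(F')+\chi_{13}(F/F')$. A filtration of $F$ induces filtrations of $F'$ and $F/F'$, and $\min$ is superadditive, which gives the reverse inequality. So $\chi_{13}$ is a character.

As functions of $F$, we have $\chi_{13}\leqslant\chi_1$ and $\chi_{13}\leqslant\chi_3$. Also $\chi_{13}$ dominates the additive function $\chi_3-\chi_2=\chi_1-\chi_4$, because the latter is at most $\min(\chi_1,\chi_3)$. We can thus take $\chi_{14}=\chi_1-\chi_{13}$, $\chi_{23}=\chi_3-\chi_{13}$ and $\chi_{24}=\chi_2-\chi_{23}$.
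\end{proof}

\begin{thm}\label{thm:simplicial}
Every maximal set $\mathcal C\subset V$ of pairwise compatible vectors is a simplicial cone.
\end{thm}
\begin{proof}
Let $v=w_1+w_2=w_3+w_4$ with all $w_i\in\mathcal C$. We claim that there are vectors $w_{ij}$, for $i\in\{1,2\}$ and $j\in\{3,4\}$, such that
\begin{equation}\label{eq:refine}
w_i=\sum_jw_{ij},\qquad w_j=\sum_iw_{ij},\qquad \chi_v=\sum_{i,j}\chi_{w_{ij}} .
\end{equation}

First let $J$ be finite-dimensional, and let $I_k$ be the injective hull of $S_k$. For a character $\chi$ and $\delta\in\R_{\geqslant0}^n$, define $\pi(\chi,\delta)\in V$ by
\[
\pi(\chi,\delta)_k=\chi(I_k)-\chi(I_k/S_k)-\delta_k .
\]
Let $L$ be a module with composition factors $S_{k_1},\dots,S_{k_r}$. The horseshoe lemma embeds $L$ in $\bigoplus_sI_{k_s}$, with a cokernel filtered by the modules $I_{k_s}/S_{k_s}$. Hence
\[
\sum_s\chi(I_{k_s})\leqslant\chi(L)+\sum_s\chi(I_{k_s}/S_{k_s}),
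\]
and so $\chi(L)\geqslant\pi(\chi,\delta)(L)$. Applying this to the submodules of a module $N$, we obtain
\begin{equation}\label{eq:minimal}
\chi(N)\geqslant\chi_{\pi(\chi,\delta)}(N).
\end{equation}

For $w\in V$ put $\delta(w)_k=\chi_w(I_k)-\chi_w(I_k/S_k)-(w)_k$, where $(w)_k$ is the $k$-th coordinate. This number is nonnegative, as one sees by lifting a maximizer of $I_k/S_k$ to $I_k$. The pair $\kappa(w)=(\chi_w,\delta(w))$ satisfies $\pi\kappa(w)=w$, and $\kappa$ is additive on compatible pairs. Thus $\kappa(w_1)+\kappa(w_2)=\kappa(w_3)+\kappa(w_4)$.

By Lemma \ref{lem:Riesz} and the same evident property of $\R^n_{\geqslant0}$, these two sums have a common refinement $(\chi_{ij},\delta_{ij})$. Put $w_{ij}=\pi(\chi_{ij},\delta_{ij})$. The first two equations of (\ref{eq:refine}) hold because $\pi$ is additive. By (\ref{eq:minimal}) and the convexity of $w\mapsto\chi_w(N)$, for every module $N$ we have
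\[
\chi_v(N)=\sum\chi_{ij}(N)\geqslant\sum\chi_{w_{ij}}(N)\geqslant\chi_v(N).
\]
This proves the claim for finite-dimensional $J$.

For $J=J_W$, apply this to $J/\mathfrak m^s$ for every $s\geqslant1$. Evaluating (\ref{eq:refine}) on the simple modules shows that the resulting vectors satisfy $\sum|w_{ij}|=|v|$. So they have a limit point as $s\to\infty$, and it satisfies (\ref{eq:refine}) on all modules.

By Lemma \ref{lem:compatible}(2), the $w_{ij}$ lie in $\mathcal C$. By induction, any two decompositions of a vector into elements of $\mathcal C$ have a common refinement in $\mathcal C$. The cone $\mathcal C$ is closed and pointed, so it is generated by its extreme rays. A linear relation among distinct extreme rays would give two decompositions of a nonzero vector supported on disjoint sets of extreme rays. These have no common refinement. Hence the extreme rays are linearly independent.
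\end{proof}

\begin{defn} (Components).
Let $v\neq0$, and choose $\mathcal C$ containing $v$. The \emph{components} of $v$, or of the ray through $v$, are the extreme rays of $\mathcal C$ which occur in $v$ with a positive coefficient.
\end{defn}

The summands of $v$ form the set $\mathcal C\cap(v-\mathcal C)$, and the components are the extreme rays of the cone generated by this set. So they do not depend on $\mathcal C$. Two vectors have a common component exactly when they have a common nonzero summand. This is a $\sigma$-compact condition, hence a Borel one.

\begin{cor}\label{cor:n}
A family of pairwise compatible nonzero vectors has at most $n$ components in total.
\end{cor}

\begin{exm}
In type $A_2$, the maximal compatible sets are the five cones spanned by the $g$-vectors of clusters. For the Kronecker quiver they are the cluster cones and the ray at which these cones accumulate.
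\end{exm}

\begin{rem}
Two vectors are TF equivalent in the sense of \cite{A21} if they have the same maximizers in every module. The closure of the class of $v$ consists of the vectors $w$ such that every $v$-maximizer is a $w$-maximizer. This is a subcone of $\mathcal C$ closed under summands, hence a face. So the closure of every TF equivalence class is a simplicial cone.
\end{rem}

\subsection{The action of cluster automorphisms}

Compatibility depends on the potential, and $\Gamma$ need not preserve a potential. We deal with this by choosing a very general one.

\begin{lem}\label{lem:generic}
There is a nondegenerate potential $W$ on $Q$ such that any two vectors which are compatible for some potential are compatible for $W$.
\end{lem}
\begin{proof}
Call $N$ \emph{$\theta$-semistable} if $\theta(N)=\chi_\theta(N)=0$. We claim that $v\not\sim w$ if and only if, for some $\theta$ in the open segment from $v$ to $w$, there is a $\theta$-semistable module $N$ with $v(N)\neq0$.

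For such $N$, one of $v(N),w(N)$ is positive while $\chi_\theta(N)=0$. So there is no common maximizer. Conversely, suppose that $\theta\mapsto\chi_\theta(M)$ is not affine on the segment. At some interior point $\theta$ there are maximizers $L,L'$ on which $v-w$ takes different values. Then $L/(L\cap L')$ and $L'/(L\cap L')$ are $\theta$-semistable, and $v$ is nonzero on one of them.

Let $Z(\theta,d)$ be the set of potentials which have a $\theta$-semistable module of dimension vector $d$. Membership involves only the coefficients of cycles of length at most $|d|$. We may replace $\theta$ by an integral vector with the same signs on the dimension vectors $e\leqslant d$. So there are countably many such sets.

Each of them is Zariski closed. Indeed, consider the affine variety of pairs consisting of a truncated potential and a nilpotent representation of dimension $d$ which satisfies its relations. The quotient of the $\theta$-semistable locus by $GL_d$ is projective over the affine quotient \cite{K94}. The affine quotient is the space of truncated potentials, since the orbit closure of a nilpotent representation contains zero.

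As $\mathbb C$ is uncountable, we can choose a nondegenerate $W$ outside all those sets $Z(\theta,d)$ which are proper. If $v\not\sim w$ for $W$, the corresponding set $Z(\theta,d)$ contains every potential. So $v\not\sim w$ for every potential.
\end{proof}

From now on we fix such a $W$. Thus $v\sim w$ means that $v$ and $w$ are compatible for some potential, and this relation depends only on $Q$.

\begin{lem}\label{lem:equivariant}
Each $\gamma\in\Gamma$ preserves compatibility and maps the components of $v$ to those of $\gamma v$. If $w$ is a summand of $v$, then $|\gamma w|\leqslant|\gamma v|$.
\end{lem}
\begin{proof}
Let $v\sim w$. Then $v_kw_k\geqslant0$, so the map (\ref{eq:mut}) and the correction terms in Lemma \ref{lem:DWZ}(3) are additive on this pair. Hence $v'$ and $w'$ are compatible for the mutated potential, and so for the quiver $\mu_kQ$. The same argument applies to the inverse mutation. It follows that $\gamma$ maps each maximal compatible cone linearly onto another one. The inequality holds because such a cone lies in an orthant.
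\end{proof}

\begin{lem}\label{lem:quadratic}
Let $v\not\sim w$. There are $c>0$ and open neighborhoods $U,U'$ of the rays through $v,w$ such that
\[
I(u,u')\geqslant c\,|\g(u)|\,|\g(u')|
\]
whenever the rays through $\g(u)$ and $\g(u')$ lie in $U$ and $U'$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:compatible}(1) and symmetry, we may assume that some $N\in\T_v$ has $w(N)<0$. The quotients of $N$ have finitely many dimension vectors. So for small $U,U'$ there is $\varepsilon>0$ such that
\[
-\g(u')(N)\geqslant\varepsilon|\g(u')|,\qquad \g(u)(N'')\geqslant\varepsilon|\g(u)|\dim N''
\]
for every quotient $N''$ of $N$. Let $L\subseteq M_{u'}$ be the sum of the images of all homomorphisms from $N$. By Lemma \ref{lem:DWZ}(1),
\[
\dim N\cdot\dim L\geqslant\dim\Hom(N,L)=\dim\Hom(N,M_{u'})\geqslant\varepsilon|\g(u')| .
\]
Since $L$ is filtered by quotients of $N$, we obtain
\[
I(u,u')\geqslant\g(u)(L)\geqslant\varepsilon|\g(u)|\dim L\geqslant\frac{\varepsilon^2}{\dim N}\,|\g(u)|\,|\g(u')| .\qedhere
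\]
\end{proof}

\section{Homomorphisms from lattices}\label{sec:lattices}

Let $G$ and $\Lambda$ be as in Subsection \ref{sub:lattices}. In the first two subsections we assume that $\rho:\Lambda\to\Gamma$ is a homomorphism with infinite image. Put
\[
\hr=\rho\circ p:G\to\Gamma,\qquad \ell(g,g')=\log\|\hr(g)^{-1}\hr(g')\| .
\]
The function $\ell$ is nonnegative, symmetric and $\Lambda$-invariant, and it satisfies the triangle inequality. Probabilities of $\Lambda$-invariant conditions on $g$ refer to the invariant probability measure on $\Lambda\backslash G$.

\subsection{Growth along geodesics}

\begin{lem}\label{lem:norm}
For $b\in\fa$, the ratio $\ell(g,ge^{mb})/m$ converges in probability to a constant $L(b)$ as $m\to\infty$. The function $L$ is a norm on $\fa$.
\end{lem}
\begin{proof}
Convergence follows from (L2), (L3) and Kingman's subadditive ergodic theorem. The function $\ell(g,gh)$ is bounded in probability, uniformly for $h$ in a compact set. Together with the triangle inequality, the symmetry of $\ell$ and the invariance of the measure, this shows that $L$ is a seminorm.

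Let $\Delta=\rho(\Lambda)$. Since $\Delta$ is infinite, $\mathcal H(\Delta)$ has no nonzero $G_1$-fixed vector, by Lemma \ref{lem:finite orbit}. Give the fundamental domain $p^{-1}(1)$ measure one. Choose a compact right $K_1$-invariant set $\Omega\subset G$ which covers at least $9/10$ of this domain. For a finite symmetric set $S\subset\Delta$ put
\[
\xi_S(g,\delta)=\sum_{\lambda\in\Lambda}1_\Omega(\lambda g)\,1_S(\rho(\lambda)\delta).
\]
This is a $K_1$-fixed vector of $\mathcal H(\Delta)$. It is bounded independently of $S$ and has integral $\operatorname{vol}(\Omega)\#S$, so $\|\xi_S\|^2\leqslant C'\#S$. Keeping only the term $\delta=1$, we get
\[
\langle e^{mb}\xi_S,\xi_{\{1\}}\rangle\geqslant\operatorname{Prob}\big(\hr(g)^{-1}\hr(ge^{mb})\in S\big)-\tfrac15 .
\]
Take $b\neq0$ and $S=\{\delta\in\Delta:\|\delta\|\leqslant e^{\varepsilon m}\}$. For small $\varepsilon>0$ the left side tends to zero, by (L4) and Lemma \ref{lem:size}(3). If $L(b)=0$, the right side tends to $4/5$. Hence $L(b)>0$.
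\end{proof}

Choose a unit vector $a\in\fa$ at which $L$ is maximal. Thus $L(b)\leqslant L(a)|b|$ for all $b$.

\begin{defn} (Admissible subgroups).
A one-parameter subgroup $\exp(\R X)$ is \emph{admissible} if $X$ lies in a simple factor other than $\fg_1$, or in a restricted root space $\fg_\beta\subset\fg_1$ with $\ker\beta\neq a^\perp$.
\end{defn}

The admissible subgroups generate $G$. Indeed, the subalgebra generated by these spaces $\fg_\beta$ is normalized by all the remaining weight spaces of $\fa$, so it is an ideal of $\fg_1$. It is nonzero because $\dim\fa\geqslant2$.

There is a finite set $\mathcal B\subset\fa$ of vectors $b$ with $|a-b|<1$ such that each admissible subgroup commutes with $e^{\R b}$ for some $b\in\mathcal B$. For another simple factor take $b=a$. For $\fg_\beta$ take the orthogonal projection of $a$ to $\ker\beta$. We can therefore fix numbers $\theta_0,\theta,\theta'$ and $\eta>0$ with
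\begin{equation}\label{eq:constants}
\theta_0=\max_{b\in\mathcal B}L(a-b)<\theta<\theta'<L(a),\qquad 2\theta_0(1+\eta)+\eta L(a)<2\theta .
\end{equation}
These choices remain valid if $a$ and $\mathcal B$ are replaced by $-a$ and $-\mathcal B$.

Put $v_m(g)=\hr(ge^{ma})\one$. This is the $g$-vector of the cluster monomial $\hr(ge^{ma})x$. We say that $m$ is \emph{good} for $g$ if
\begin{equation}\label{eq:good}
|\hr(ge^{ja})^{-1}v_m(g)|\leqslant e^{-\theta j}\,|\hr(g)^{-1}v_m(g)|\qquad(0\leqslant j\leqslant m).
\end{equation}
This condition is $\Lambda$-invariant. The case $j=m$ gives $|\hr(g)^{-1}v_m(g)|\geqslant e^{\theta m}$.

\begin{lem}\label{lem:good}
After possibly replacing $a$ by $-a$, there are $c>0$ and $T_i\to\infty$ such that the average of $\operatorname{Prob}(m\text{ is good})$ over the integers $m\in(T_i,(1+\eta)T_i]$ is at least $c$.
\end{lem}
\begin{proof}
Put $z_m^\pm(g)=\log|\hr(g)^{-1}\hr(ge^{\pm ma})\one|$. By Lemma \ref{lem:size}(2),
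\[
\ell(ge^{-ma},ge^{ma})\leqslant\log4+\max_\pm\ell(g,ge^{\pm ma})+\max_\pm z_m^\pm(g).
\]
By Lemma \ref{lem:norm}, $\max_\pm z_m^\pm\geqslant\theta'm$ with probability tending to one. After changing the sign of $a$ if necessary, there are infinitely many $M$ with $\operatorname{Prob}(z_M^+\geqslant\theta'M)\geqslant1/3$.

We now use the argument of Pliss's lemma. For $y\in\Lambda\backslash G$ put $s_m(y)=z_m^+(ye^{-ma})-\theta m$. Then $m$ is good for $ye^{-ma}$ exactly when $s_m(y)=\max_{j\leqslant m}s_j(y)$. Each element of $\Gamma$ changes $\log|v|$ by a bounded amount. So (L2) provides an integrable function $\Psi\geqslant0$ with $s_m(y)-s_{m-1}(y)\leqslant\Psi(ye^{-ma})$. Summing over the times at which a maximum is attained gives
\[
\max_{j\leqslant M}s_j(y)-s_0(y)\leqslant\sum_{m=1}^M\Psi(ye^{-ma})\,1_{\{m\text{ is good for }ye^{-ma}\}} .
\]
Integrating, we find for every $t>0$ and every $M$ as above that
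\[
\tfrac13\big((\theta'-\theta)M-\log n\big)\leqslant t\sum_{m=1}^M\operatorname{Prob}(m\text{ is good})+M\int_{\Psi>t}\Psi .
\]
Taking $t$ large, we see that the Ces\`aro means of $\operatorname{Prob}(m\text{ is good})$ have a positive upper limit. Cutting the integers into intervals $(T,(1+\eta)T]$ proves the lemma.
\end{proof}

\subsection{Limit rays}

Let $\mathcal P$ be the sphere of rays in $V$, and fix a nonprincipal ultrafilter on the indices $i$ of Lemma \ref{lem:good}. Let $(g_1,\dots,g_s)$ be a random element of $G^s$. Choose integers $m_1,\dots,m_s$ uniformly in $(T_i,(1+\eta)T_i]$, independently of each other and of the $g_j$. For each $j$, record $g_j$, the ray through $v_{m_j}(g_j)$, and whether $m_j$ is good for $g_j$.

This defines a probability measure on $(G\times\mathcal P\times\{0,1\})^s$ whose marginal on $G^s$ does not depend on $i$. These measures are tight, so they have a weak limit along the ultrafilter. In the limit law we speak of the \emph{limit ray at $g_j$}, and we call it \emph{active} if the corresponding entry in $\{0,1\}$ records a good time.

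The construction commutes with taking marginals, and independent $g_j$ give independent limits. Multiplying the law of $(g_1,\dots,g_s)$ by a density multiplies the limit law by the same density. To see this, approximate the density in $L^1$ by bounded continuous functions. In particular, the null events of the limit law depend only on the measure class of $(g_1,\dots,g_s)$.

We call a random element $g\in G$ \emph{diffuse} if its law is equivalent to Haar measure. If $g$ is diffuse and independent of a pair $(h,h')$, then $(gh,h')$ and $(g,h')$ have the same measure class.

\begin{lem}\label{lem:limit}
Let $g$ be diffuse.
\begin{enumerate}
\item The limit ray at $g$ is active with positive probability.
\item Almost surely, if this ray is active and $v$ lies on it, then $\hr(ge^{ja})^{-1}v\to0$ as $j\to\infty$.
\item Let $u$ be a random element of an admissible subgroup, independent of $g$. Almost surely, if the limit rays at $g$ and $gu$ are both active, then they are compatible.
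\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma \ref{lem:good}. For (2), fix $j$ and condition on the values of $\hr(g)$ and $\hr(ge^{ja})$. Then (\ref{eq:good}) is a closed condition on the ray, so it passes to the limit.

For (3), choose $b\in\mathcal B$ such that $e^{\R b}$ commutes with the subgroup. Let $m,m'\in(T_i,(1+\eta)T_i]$. Apply the triangle inequality for $\ell$ to the chain
\[
ge^{ma},\quad ge^{mb},\quad ge^{mb}u=gue^{mb},\quad gue^{ma},\quad gue^{m'a}.
\]
For fixed $u$, Lemma \ref{lem:norm} and the invariance of the measure give, in probability,
\[
\ell(ge^{ma},gue^{m'a})\leqslant\big(2\theta_0(1+\eta)+\eta L(a)+o(1)\big)T_i .
\]
This remains true for diffuse $g$ and random $u$. By Lemma \ref{lem:size}(2), the left side bounds the logarithm of $I(\hr(ge^{ma})x,\hr(gue^{m'a})x)$.

If $m$ is good for $g$ and $m'$ is good for $gu$, then $|v_m(g)|\,|v_{m'}(gu)|\geqslant c'e^{2\theta T_i}$. Here $c'>0$ depends only on $\hr(g)$ and $\hr(gu)$. On this event, (\ref{eq:constants}) shows that
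\[
\frac{I\big(\hr(ge^{ma})x,\hr(gue^{m'a})x\big)}{|v_m(g)|\,|v_{m'}(gu)|}\longrightarrow0\quad\text{in probability.}
\]
So for open sets $U,U'$ as in Lemma \ref{lem:quadratic}, the event that both limit rays are active and lie in $U\times U'$ is null. Countably many such products cover all incompatible pairs of rays.
\end{proof}

We call a random element $h\in G$ \emph{linking} if it has the following property. For diffuse $g$ independent of $h$, with positive probability the limit rays at $g$ and $gh$ are both active and have a common component.

\begin{lem}\label{lem:linking}
There is a linking element whose law is absolutely continuous with respect to Haar measure.
\end{lem}
\begin{proof}
First, the constant element $1$ is linking. Consider the limit rays for the tuple $(g,\dots,g)$ of length $R$. Each is active with the same probability $q>0$. If $Rq>n$, then more than $n$ of them are active with positive probability. The active rays are pairwise compatible by Lemma \ref{lem:limit}(3). By Corollary \ref{cor:n}, two of them then have a common component.

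Next let $h$ be linking, and let $u=\exp(tX)$ be a random element of an admissible subgroup, with $t$ Gaussian. Take independent copies $h_1,h_2,\dots$ of $h$ and $u_1,u_2,\dots$ of $u$, and an independent diffuse $g$. We claim that
\begin{equation}\label{eq:double}
h_1^{-1}u_1^{-1}u_2h_2
\end{equation}
is linking.

Consider the limit rays at the $2R$ points $gu_j$ and $gu_jh_j$, for $1\leqslant j\leqslant R$. Let $E_j$ be the event that the rays at $gu_j$ and $gu_jh_j$ are active and have a common component. These events have the same probability $q'>0$, which does not depend on $R$. If $Rq'>n$, then more than $n$ of them occur with positive probability.

The active rays at the points $gu_j$ are almost surely pairwise compatible, so they have at most $n$ components in total. Therefore two of the events $E_j$ are realized by the same component. By symmetry, with positive probability the rays at $gu_1h_1$ and $gu_2h_2$ are active and have a common component. These two points differ by right multiplication by (\ref{eq:double}), which proves the claim.

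Since the admissible subgroups generate $G$, there are admissible subgroups $H_1,\dots,H_r$, with repetitions allowed, such that the product map $H_r\times\dots\times H_1\to G$ is a submersion at some point. To find them, choose conjugates of their generators which form a basis of $\operatorname{Lie}G$, and write the conjugating elements as products of elements of admissible subgroups.

Start from $h=1$ and apply (\ref{eq:double}) successively with $H_1,\dots,H_r$. The result is linking, and it is a real-analytic function of finitely many independent Gaussian variables. Setting some of these variables equal to zero recovers the product map. So this function is a submersion at some point, and hence almost everywhere. Its law is therefore absolutely continuous.
\end{proof}

\subsection{Superrigidity}

\begin{thm}\label{thm:main}
Let $\A$ be a skew-symmetric coefficient free cluster algebra. Let $G$ be a connected semisimple Lie group with finite center and no compact factors, which has a simple factor of real rank at least two. If $\Lambda\subset G$ is an irreducible lattice, then every homomorphism $\Lambda\to Aut(\A)$ has finite image.
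\end{thm}
\begin{proof}
After passing to a finite index subgroup of $\Lambda$, we have a homomorphism $\rho:\Lambda\to\Gamma$. If the quiver is not connected, we treat its connected components separately. Suppose that the image of $\rho$ is infinite.

Let $h$ be as in Lemma \ref{lem:linking}, and let $g,g'$ be diffuse, with $g,g',h$ independent. The law of $(g,gh)$ is absolutely continuous with respect to that of $(g,g')$. So with positive probability the limit rays at $g$ and $g'$ are active and have a common component. These two limits are independent, and a ray has finitely many components. By Fubini's theorem there is a fixed ray $\mathfrak c\in\mathcal P$ such that
\begin{equation}\label{eq:atom}
\operatorname{Prob}\big(\text{the limit ray at $g$ is active and has $\mathfrak c$ as a component}\big)>0 .
\end{equation}

We show that $\mathfrak c$ has a finite orbit. Let $\nu_g$ be the conditional law of the limit ray given $g$, whether or not the ray is active. We have
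\[
v_m(\lambda g)=\rho(\lambda)v_m(g),\qquad v_m(ge^a)=v_{m+1}(g),
\]
and the lengths of the intervals $(T_i,(1+\eta)T_i]$ tend to infinity. Hence $\nu_{\lambda g}=\rho(\lambda)_*\nu_g$ and $\nu_{ge^a}=\nu_g$ for almost every $g$. For $\mathfrak c'$ in the orbit $X=\rho(\Lambda)\mathfrak c$, put
\[
\Phi(g,\mathfrak c')=\nu_g\{\text{rays which have $\mathfrak c'$ as a component}\}.
\]
This function is $\Lambda$-invariant by Lemma \ref{lem:equivariant}. It satisfies $0\leqslant\Phi\leqslant1$ and $\sum_{\mathfrak c'}\Phi(g,\mathfrak c')\leqslant n$. So it is a vector of $\mathcal H(X)$, fixed by $e^a$, and it is nonzero by (\ref{eq:atom}). By (L3) and Lemma \ref{lem:finite orbit}, the orbit $X$ is finite.

Let $w\neq0$ lie on $\mathfrak c$. The stabilizer of $\mathfrak c$ in $\Lambda$ has finite index, and it scales $w$ by a homomorphism to $\R_{>0}$. This homomorphism is trivial by (L1). So the orbit $\rho(\Lambda)w$ is a finite set of nonzero vectors.

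On the other hand, (\ref{eq:atom}) and Lemma \ref{lem:limit}(2) provide $g\in G$ and $v\in V$ such that $w$ is a summand of $v$ and $\hr(ge^{ja})^{-1}v\to0$. Lemma \ref{lem:equivariant} then gives $\hr(ge^{ja})^{-1}w\to0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:coeff}
The conclusion of Theorem \ref{thm:main} holds for the cluster automorphism group \cite{CZ16b} of every cluster algebra of geometric type with skew-symmetric principal part.
\end{cor}
\begin{proof}
Setting the frozen variables equal to $1$ gives a homomorphism to the cluster automorphism group of the principal part \cite{CZ16b}. Periodicities do not depend on the coefficients \cite{N21}, so an element of the kernel fixes the initial exchangeable variables. It is therefore determined by a permutation of the frozen variables, and the kernel is finite.
\end{proof}

\begin{exm}
Consider the cluster structure on a Grassmannian, or on a moduli space of $SL_r$-local systems on a marked surface. Every action on it by cluster automorphisms of a finite index subgroup of $SL_m(\Z)$, $m\geqslant3$, or of $Sp_{2m}(\Z)$, $m\geqslant2$, factors through a finite group. Some hypothesis on the real rank is necessary: the cluster modular group of the once-punctured torus is commensurable with $SL_2(\Z)$.
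\end{exm}

\begin{rem}
Two cases are not covered. The first is that of irreducible lattices in products of rank one groups, which the theorem of Farb, Kaimanovich and Masur includes. There the admissible subgroups need not generate $G$. The second is that of skew-symmetrizable matrices which are not skew-symmetric. Section \ref{sec:comp} uses a module category that is compatible with all mutations, and we do not have one in that generality.
\end{rem}

\end{document}
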